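\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\klk}{,\ldots,}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Polar Varieties and Real Elimination\\ in a Single Chart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bank, Giusti, Heintz and Mbakop proved that a point in every connected
component of a smooth, compact real complete intersection can be computed
at a cost controlled by the degrees of its polar varieties. We give a short
proof of their theorem. Applying derivations of the field $\C$ to the
coordinates of a point, we obtain the required transversality directly. A
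count of transcendence degrees shows that one fixed minor of the Jacobian
has no zero on the last polar variety. The algorithm then has to solve only
one system of $n$ equations in $n$ unknowns.
\end{abstract}

\section{Introduction}

This paper contains a new proof of the main result of Bank, Giusti, Heintz
and Mbakop \cite[Theorem 11]{bghm}. We first recall that result and then
explain what becomes simpler.
\smallskip

Let $f_1\klk f_p\in\Q[X_1\klk X_n]$ be a reduced regular sequence of
polynomials of degree at most $d$, computed by a division--free circuit of
size $L$ and nonscalar depth $\ell$. Write $W_0$ and $S_0$ for their complex
and real zero sets. Assume that $S_0$ is compact, that the Jacobian has rank
$p$ on $S_0$, and that the variables are in generic position. Let $\delta$
bound the degrees of the polar varieties of $W_0$ and of the intermediate
varieties of the system (see Section 3). The theorem provides an arithmetic
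network of size $\binom{n}{p-1}L(nd\delta)^{O(1)}$ and nonscalar depth
$O(n(\log nd+\ell)\log\delta)$ which parametrizes the last polar variety
$\widetilde W_{n-p}$ and encodes its real points. These points meet every
connected component of $S_0$.
\smallskip

For $p\le j\le n$ let $M_j$ be the minor of the Jacobian on the columns
$1\klk p-1,j$. We shall see that the {\em whole} of $\widetilde W_{n-p}$ is
the solution set of
\[
(\ast)\qquad f_1=\cdots=f_p=M_p=\cdots=M_{n-1}=0,\qquad M_n\ne0,
\]
that every initial segment of these equations is transversal where
$M_n\neq0$, and that $X_n$ separates the solutions (Theorems \ref{th:T} and
\ref{th:P}). Each of the three facts takes a few lines. The idea is to
choose a coordinate change with algebraically independent entries. A
derivation $D$ of $\C$ can move these entries in any direction we like, and
it sends each point $x$ of $W_0$ to a tangent vector $Dx$. The tangent
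vectors which witness transversality can therefore be written down.
\smallskip

The algorithm (Theorem \ref{th:C}) is one run of a general complex solver on
$(\ast)$, followed by univariate computations. It meets the bounds above,
even without the binomial factor. As in \cite{bghm}, we take from the
literature the complex solver of \cite{gh2,gh3} and the encoding of the real
roots of a univariate polynomial. Both are stated in Section 3, and neither
involves polar varieties. We use no lemma of \cite{bghm} and no theorem of
Sard, Bertini or Kleiman type.
\smallskip

On the way we recover the local description of polar varieties in
\cite[Theorem 8]{bghm}. We also recover \cite[Theorem 10]{bghm}, except for
its assertion that the real polar varieties are smooth {\em everywhere}.
That assertion is false (Remark \ref{r:R}), and the main theorem neither
contains nor needs it.
\smallskip

Let us compare this with earlier proofs. The argument of \cite{bghm}, which
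extends the hypersurface case \cite{bank1}, starts from an exchange identity
between minors. It then builds a family of coordinate changes, computes the
Jacobian of an incidence map and applies the Thom--Sard theorem. Finally it
solves $p^2\binom np$ local systems and glues their solutions. The closest
later work is that of Bank, Giusti, Heintz, Lecerf, Matera and Solern\'o
\cite{degen} on degeneracy loci. It keeps the exchange identity and the
Thom--Sard theorem, shows by codimension estimates that certain minors do
not vanish identically on any component, and covers the variety by $n-p+1$
charts coming from a hitting sequence. The binomial factor was already
removed there, with the sharper sequential bound $L(nd)^{O(1)}\delta^2$, so
our contribution is the proof and not the bound. Other approaches derive the
geometry from Kleiman's transversality theorem \cite{piene}, or apply weak
transversality to Lagrange systems in additional unknowns \cite{egs}. The
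present proof needs no transversality theorem, no covering and no gluing.
\smallskip

Its ingredients are classical. Independent transcendental coefficients and
derivations belong to the algebraic treatment of Bertini's theorems (compare
\cite{zariski,akizuki}), and Theorem \ref{th:T} is a Bertini theorem for the
linear system spanned by $M_p\klk M_n$. The count in Subsection 2.3 is that
of the dimension of the conormal variety. Formula (\ref{eq:leg}) is the
identity behind the Legendre transformation and biduality. For finite sets
it is Kronecker's way of recovering coordinates from a generic linear form
(see \cite{gls}).

\section{Polar Varieties}

\subsection{Notations and General Assumptions}

Let $1\le p\le n$ and let $f_1\klk f_p$ be a regular sequence in
$\Q[X]=\Q[X_1\klk X_n]$. The variety $W_0:=V(f_1\klk f_p)\subset\C^n$ has
dimension $n-p$. We write $J$ for the $(p\times n)$--Jacobian matrix of
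$f_1\klk f_p$ and $\Sing W_0$ for the set of $x\in W_0$ with
$\operatorname{rk}J(x)<p$.
\smallskip

Let $A\in GL_n(\C)$ have columns $a_1\klk a_n$, and let $A^{-1}$ have rows
$u_1\klk u_n$. The Jacobian with respect to the new variables $Y_j:=u_jX$ is
$JA$. Points are always written as columns in the original coordinates.

\begin{definition}
For $0\le i\le n-p$ the $i$--th {\em formal polar variety} and the $i$--th
{\em polar variety} with respect to $Y_1\klk Y_n$ are
\[
W_i:=\{x\in W_0\mid \operatorname{rk}\,[J(x)a_1\klk J(x)a_{p+i-1}]<p\},
\qquad
\widetilde W_i:=\overline{W_i\setminus\Sing W_0},
\]
where the bar denotes Zariski closure. Furthermore we put
\[
M_j:=\det\,[Ja_1\klk Ja_{p-1},Ja_j]\quad(p\le j\le n),\qquad
\Sigma:=V(M_p\klk M_n).
\]
\end{definition}

A property holds {\em for variables in generic position} if it holds for
all $A$ outside the zero set of some non--zero polynomial over $\Q$. In
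particular, it can then be achieved by a rational change of variables.
\smallskip

Call $A$ {\em transcendental} if its $n^2$ entries are algebraically
independent over $\Q$. The entries of $A^{-1}$ generate the same field, so
they are then algebraically independent too. The properties of $A$ proved
in Subsections 2.2 and 2.3 are expressed by first order formulas over the
field $\C$ with rational coefficients. {\em It suffices to prove such a
property for a transcendental matrix.} Indeed, by quantifier elimination
(Chevalley's theorem) the property depends only on which members of a
finite list of non--zero polynomials over $\Q$ vanish at $A$. None of them
vanishes at a transcendental matrix. Hence the property holds wherever
their product is non--zero.
\smallskip

A {\em derivation} is a $\Q$--linear map $D:\C\to\C$ with
$D(bc)=b\,Dc+c\,Db$. We apply derivations to vectors entry by entry. The
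values of $D$ on algebraically independent numbers may be prescribed
arbitrarily: complete these numbers to a transcendence basis and recall
that, in characteristic zero, derivations extend to algebraic extensions
\cite[Ch.\ VIII, \S5]{lang}. For a polynomial $F$ over $\Q$ we have the
chain rule $D(F(z))=d_zF(Dz)$, where $d_zF$ is the differential of $F$ at
$z$. In particular,
\begin{equation}\label{eq:tan}
J(x)\,Dx=0\qquad\text{for every }x\in W_0\text{ and every derivation }D.
\end{equation}

\subsection{Local Equations for the Polar Varieties}

Fix $0\le i\le n-p$ and put $I:=\{p\klk p+i-1\}$. Let
$x\in W_0\setminus\Sigma$ and choose $r$ with $M_r(x)\ne0$. Then $J(x)$ has
rank $p$ and the vectors $J(x)a_1\klk J(x)a_{p-1}$ are linearly
independent. Thus $x$ lies in $W_i$ if and only if their span contains
$J(x)a_k$ for all $k\in I$, that is, if and only if
\begin{equation}\label{eq:M}
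M_k(x)=\det\,[J(x)a_1\klk J(x)a_{p-1},J(x)a_k]=0\qquad(k\in I).
\end{equation}

Suppose that this is the case and that $A$ is transcendental. For $j\in I$
choose a derivation $D_j$ which sends $a_j$ to $a_r$ and all other columns
of $A$ to zero. Equation (\ref{eq:M}) is a polynomial relation over $\Q$
between $x,a_1\klk a_{p-1}$ and $a_k$, and it is linear in $a_k$. Applying
$D_j$ to it, we find
\[
d_xM_k(D_jx)=
\begin{cases}
-M_r(x)&\text{if }k=j,\\
0&\text{if }k\ne j
\end{cases}
\qquad(j,k\in I).
\]
By (\ref{eq:tan}) the vectors $D_jx$ lie in $\ker J(x)$. So the forms
$d_xM_k$, $k\in I$, are linearly independent on $\ker J(x)$. Together with
the $p$ rows of $J(x)$ they are therefore linearly independent on $\C^n$.
We have proved:

\begin{theorem}\label{th:T}
Let the variables be in generic position and let $0\le i\le n-p$. Outside
$\Sigma$, the variety $W_i$ is the zero set of
\[
f_1\klk f_p,\;M_p\klk M_{p+i-1},
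\]
and these polynomials have linearly independent differentials at every
point of $W_i\setminus\Sigma$.
\end{theorem}

\begin{remark}
By the Jacobian criterion, $W_i\setminus\Sigma$ is empty or smooth of
codimension $p+i$, and the polynomials above form a reduced regular sequence
at each of its points. If $m$ is the upper left $(p-1)$--minor of $JA$, then
$W_0\cap\Sigma\subset\Sing W_0\cup V(m)$. Hence Theorem \ref{th:T} contains
\cite[Theorem 8]{bghm}.
\end{remark}

\subsection{Global Description of the Last Polar Variety}

Let $A$ be transcendental and let $x\in W_{n-p}\setminus\Sing W_0$. There is
a non--zero row $\lambda\in\C^p$ with $\lambda J(x)a_j=0$ for all $j<n$.
Since $J(x)$ has rank $p$, the row $\lambda J(x)$ is non--zero, and after
rescaling $\lambda$ we have
\begin{equation}\label{eq:lag}
\lambda J(x)=u_n.
\end{equation}

As $x$ lies on $W_0$, the field $K:=\Q(x,\lambda)$ has transcendence degree
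at most $(n-p)+p=n$ over $\Q$. By (\ref{eq:lag}) it contains the $n$
algebraically independent entries of $u_n$, so it is algebraic over
$\Q(u_n)$. Hence the entries of $u_p\klk u_{n-1}$ are algebraically
independent over $K$. Let $B$ be the square matrix obtained by appending
the rows $u_p\klk u_{n-1}$ to $J(x)$. Its determinant is a polynomial over
$K$ in the appended entries, and this polynomial is non--zero because
$J(x)$ has rank $p$. Thus $\det B\ne0$. The last $n-p$ rows of $BA$ are the
unit rows $e_p\klk e_{n-1}$, and therefore
\[
M_n(x)=\pm\det(BA)\ne0.
\]

Next, (\ref{eq:tan}) and (\ref{eq:lag}) give $u_nDx=0$, and so
$D(u_nx)=(Du_n)x$, for every derivation $D$. For $1\le j\le n$ choose,
independently of $x$, a derivation $\partial_j$ with $\partial_ju_n=e_j$.
Then
\begin{equation}\label{eq:leg}
x_j=\partial_j(u_nx),
\end{equation}
so the number $Y_n(x)=u_nx$ determines $x$.
\smallskip

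Since $M_n$ vanishes on $\Sing W_0$, we have shown that
$W_{n-p}\setminus\Sing W_0=W_{n-p}\setminus V(M_n)$. By Theorem \ref{th:T}
this set is the solution set of $(\ast)$ and is finite, hence closed. We
obtain:

\begin{theorem}\label{th:P}
Let the variables be in generic position. Then
$\widetilde W_{n-p}=W_{n-p}\setminus\Sing W_0$ is finite and equals the
solution set of $(\ast)$. The last variable takes distinct values at its
points.
\end{theorem}

\subsection{Real Points of the Polar Varieties}

Let now $A$ be real and put $S_i:=W_i\cap\R^n$. Suppose that $S_0$ is
compact and disjoint from $\Sing W_0$. Each connected component of the
manifold $S_0$ is compact and open in $S_0$, so it contains a point $x$ at
which $Y_n|_{S_0}$ has a local maximum. Lagrange's multiplier rule at $x$
is equation (\ref{eq:lag}). It gives $\lambda\neq0$ and
$\lambda J(x)a_j=0$ for $j<n$, whence $x\in W_{n-p}\setminus\Sing W_0$.
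This proves:

\begin{theorem}\label{th:R}
If $S_0$ is compact and $J$ has rank $p$ on $S_0$, then every connected
component of $S_0$ contains a point of $\widetilde W_{n-p}$.
\end{theorem}

The following remark, which is not needed for the algorithm, settles the
remaining assertions of \cite[Theorem 10]{bghm}.

\begin{remark}\label{r:R}
Assume in addition that $S_0\ne\emptyset$ and that the variables are in
generic position.
\begin{enumerate}
\item[(i)] By Theorems \ref{th:T}, \ref{th:P} and \ref{th:R}, the set
$S_i\setminus\Sigma$ is a smooth manifold of dimension $n-p-i$ which meets
every connected component of $S_0$. The whole of $S_i$ has the same
dimension. To see this, let $A$ be transcendental and
$x\in W_i\setminus\Sing W_0$. Choose $\lambda$, with one entry equal to $1$,
such that $\lambda J(x)a_j=0$ for $j<p+i$. These are $p+i-1$ independent
linear equations for $A$ over the field $\Q(x,\lambda)$, whose transcendence
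degree is at most $n-1$. So $\Q(A,x)$ has transcendence degree at most
$n-p-i$ over $\Q(A)$. Hence $\dim(W_i\setminus\Sing W_0)\le n-p-i$, which is
again a first order property of $A$.

\item[(ii)] The set $S_i$ need not be a manifold. That generic polar
varieties of smooth varieties can be singular was shown in \cite{geom}.
Here is a compact real example. Let $S_0$ be the product of spheres
$|x|^2=|y|^2=1$ in $\R^3\times\R^3$. For $j=1,2$ write $a_j=(b_j,c_j)$,
$s_j:=\langle b_j,x\rangle$ and $t_j:=\langle c_j,y\rangle$. Then $S_1$ is
given in $S_0$ by $s_1t_2=s_2t_1$. For generic $A$, both $b_1,b_2$ and
$c_1,c_2$ are linearly independent. At a point of $S_0$ with
$x\perp b_1,b_2$ and $y\perp c_1,c_2$ the functions $s_1,s_2,t_1,t_2$ are
then local coordinates, and $S_1$ is locally a cone over a torus.
\end{enumerate}
\end{remark}

\section{Real Equation Solving}

We work in the non--uniform model of \cite{bghm}. An arithmetic network
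over $\Q$ is a division--free arithmetic circuit with additional gates for
comparisons and selections. Its size counts all gates. Its nonscalar depth
counts only multiplications of non--constant quantities along a path. As
there are no divisions, lists of coefficients are represented with a common
denominator. Logarithms in complexity bounds are taken to be at least $1$.
The degree of a variety is the sum of the degrees of its irreducible
components \cite{he}.
\smallskip

A determinant of order $N$ has a division--free circuit of size $N^{O(1)}$
and nonscalar depth $O(\log N)$ \cite{berk}. Besides this we use the
following two procedures, on which the proof in \cite{bghm} relies as well.

\begin{itemize}
\item[(A)] {\em Complex solving} (\cite[Proposition 18]{gh2} in the rational
version \cite[Theorem 19]{gh3}; we state it in the form used in
\cite{bghm}). Let $F_1\klk F_n,G\in\Q[X]$ have degree at most $d$ and be
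given by a division--free circuit of size $L$ and nonscalar depth $\ell$.
Suppose that, for each $k$, the polynomials $F_1\klk F_k$ either generate
the unit ideal of $\Q[X]_G$ or form a regular sequence generating a radical
ideal of $\Q[X]_G$, and that
$\deg\overline{V(F_1\klk F_k)\setminus V(G)}\le\delta$. Then a network of
size $L(nd\delta)^{O(1)}$ and nonscalar depth
$O(n(\log nd+\ell)\log\delta)$ decides whether
$Z:=V(F_1\klk F_n)\setminus V(G)$ is empty. If it is not, the network
produces a circuit, within the same bounds, for the coefficients of
polynomials $h,v_1\klk v_n\in\Q[T]$ with $\deg v_k<\deg h=\#Z$ and
$Z=\{(v_1(t)\klk v_n(t))\mid h(t)=0\}$.

\item[(B)] {\em Real roots} (\cite{bkr}, see also \cite{cr,rs}). The Thom
encoding of a real root of $q\in\Q[T]$ is the sequence of the signs of the
derivatives of $q$ at that root. It determines the root. For $q$ of degree
$N$, the encodings of all real roots are computed by a network of size
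$N^{O(1)}$ and nonscalar depth $O(\log^2N)$. (The procedure of \cite{bkr}
merges lists of signs in $O(\log N)$ rounds. Each round has a bounded
number of stages of iterated products and determinants of order $N^{O(1)}$,
and hence nonscalar depth $O(\log N)$.)
\end{itemize}

From now on the rational change of variables has been carried out, so that
$A$ is the identity matrix. The assumptions on $f_1\klk f_p\in\Q[X]$ are
those of \cite[Theorem 11]{bghm}:
\begin{itemize}
\item[(i)] the sequence $f_1\klk f_p$ is regular;
\item[(ii)] each of the ideals $(f_1\klk f_k)$ is radical;
\item[(iii)] the variables are in generic position;
\item[(iv)] $S_0$ is bounded, and $J$ has rank $p$ at each of its points.
\end{itemize}
Put $\widetilde V_k:=\overline{V(f_1\klk f_k)\setminus\Sing W_0}$. The
{\em degree of the real interpretation} of the system is the largest of the
degrees of
$\widetilde V_1\klk\widetilde V_p,\widetilde W_1\klk\widetilde W_{n-p}$.

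\begin{theorem}\label{th:C}
For all natural numbers $n,p,d,\delta,L,\ell$ with $d\ge2$ and
$1\le p\le n$ there is an arithmetic network $\mathcal N$ over $\Q$ of size
$L(nd\delta)^{O(1)}$ and nonscalar depth $O(n(\log nd+\ell)\log\delta)$
which does the following. Its input is a division--free circuit of size $L$
and nonscalar depth $\ell$ for polynomials $f_1\klk f_p$ of degree at most
$d$ which satisfy (i)--(iv) and whose real interpretation has degree at most
$\delta$.
\begin{enumerate}
\item[(a)] The set $\widetilde W_{n-p}$ is finite, and $\mathcal N$ decides
whether it is empty. If it is not, $\mathcal N$ produces a circuit in $\Q$,
within the same bounds on size and nonscalar depth, for the coefficients of
polynomials $q,p_1\klk p_n\in\Q[X_n]$ such that
$\deg p_k<\deg q=\#\widetilde W_{n-p}$ for all $k$ and
\[
\widetilde W_{n-p}=\{(p_1(t)\klk p_n(t))\mid t\in\C,\ q(t)=0\}.
\]
\item[(b)] The network decides whether $\widetilde W_{n-p}\cap\R^n$ is
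empty, which happens exactly when $S_0$ is empty. Otherwise it returns the
Thom encodings of the at most $\delta$ real roots of $q$. They describe the
set
\[
\widetilde W_{n-p}\cap\R^n=\{(p_1(t)\klk p_n(t))\mid t\in\R,\ q(t)=0\},
\]
which meets every connected component of $S_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply (A) once, to
\[
(F_1\klk F_n):=(f_1\klk f_p,M_p\klk M_{n-1}),\qquad G:=M_n.
\]
These polynomials have degree at most $nd$. Differentiating the input
circuit gate by gate and taking determinants, we obtain a circuit for them
of size $O(nL)+n^{O(1)}$ and nonscalar depth $O(\ell+\log n)$.

Let $Z_k:=V(F_1\klk F_k)\setminus V(G)$. The differentials of $F_1\klk F_k$
are linearly independent at every point of $Z_k$. For $k\le p$ this holds
because $G$ is a $p$--minor of $J$, and for $k>p$ it holds by Theorem
\ref{th:T}, since $\Sigma\subset V(G)$. The Jacobian criterion now gives
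the hypothesis of (A) on the ideals. Moreover $G$ vanishes on $\Sing W_0$,
so
\[
Z_k=\widetilde V_k\setminus V(G)\quad(k\le p),\qquad
Z_{p+i}=\widetilde W_i\setminus V(G)\quad(1\le i\le n-p).
\]
Thus $\overline{Z_k}$ is a union of irreducible components of a variety of
degree at most $\delta$, and $\deg\overline{Z_k}\le\delta$. Finally
$Z_n=\widetilde W_{n-p}$ by Theorem \ref{th:P}. Within the stated bounds,
(A) therefore decides whether $\widetilde W_{n-p}$ is empty and otherwise
parametrizes it by polynomials $h,v_1\klk v_n$. The number
$N:=\deg h=\#\widetilde W_{n-p}$ satisfies $N\le\delta$ and, by B\'ezout's
inequality, $N\le(nd)^n$.

To make $X_n$ the parameter, recall from Theorem \ref{th:P} that $v_n$
takes $N$ distinct values at the roots of $h$. Hence
$1,v_n\klk v_n^{N-1}$ is a basis of $\Q[T]/(h)$. Expressing $v_n^N$ and
$v_1\klk v_n$ in this basis yields $q$ and $p_1\klk p_n$. With matrix
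powers and Cramer's rule this takes size $(n\delta)^{O(1)}$ and nonscalar
depth $O(\log\delta)$. This proves (a).

Every $x\in\widetilde W_{n-p}$ satisfies $x_k=p_k(x_n)$ for all $k$, so $x$
is real if and only if the root $x_n$ of $q$ is real. We apply (B) to $q$.
This adds size $\delta^{O(1)}$ and nonscalar depth
$O(\log^2N)=O(n\log(nd)\log\delta)$. The real points of
$\widetilde W_{n-p}$ lie in $S_0$, and by Theorem \ref{th:R} they meet all
of its connected components. This proves (b).
\end{proof}

\begin{remark}
Assumption (ii) was not used, because the inequation $M_n\ne0$ already
makes the ideals $(f_1\klk f_k)$ radical where the solver works. Assumption
(iv) was used only to show that no connected component of $S_0$ is missed.
\end{remark}

\end{document}
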